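\documentclass[aps,pra,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\title{Critical transport of ultracold bosons at arbitrary coupling and interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear transport between two three-dimensional ideal Bose gases of fixed density through an interacting quantum system, without expanding in the coupling or in the interaction. Markovian master equations predict that the transport coefficients stay finite at the onset of Bose-Einstein condensation. We prove that for a Bose-Hubbard dot, and for every few-level system with a common contact to both reservoirs, the matter conductance instead diverges at least logarithmically at any nonzero coupling and is infinite in the condensed phase. For the dot we obtain an explicit lower bound on the amplitude, which is attained in the noninteracting case. The heat conductance stays finite, whereas the thermopower, the Lorenz number, and the figure-of-merit vanish at the transition. With harmonically trapped reservoirs the figure-of-merit diverges instead. Finally, for few-level systems with separate contacts, we prove that a nonzero Josephson coupling implies an infinite conductance already at the critical temperature.
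\end{abstract}
\maketitle

\section{Introduction}

A small conductor is a sensitive probe of the reservoirs to which it is attached. Ultracold atoms make good use of this fact, since two clouds can be joined by a tunable channel and their exchange of particles and heat can be followed directly \cite{Brantut2013,Krinner2017}. If the atoms are bosons, the reservoirs themselves can be driven through a phase transition. This raises the question of how Bose-Einstein condensation shows up in the transport coefficients.

Nietner, Schaller, and Brandes addressed this question for an interacting bosonic dot between ideal gases of constant density \cite{Nietner2014}. From a Born-Markov-secular (BMS) master equation they found that the coefficients are nonanalytic at the critical temperature $T_c$. In that description the conductance, the thermopower, and the figure-of-merit all take finite, nonzero values at $T_c$.

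Stronger signatures have since been found for other junctions. Papoular \emph{et al.} predicted a strongly enhanced conductance slightly above $T_c$ for a constriction filled with a condensate \cite{Papoular2016}. Uchino and Brantut obtained a vanishing thermopower and Lorenz number for a superfluid point contact at zero temperature \cite{Uchino2020}, and Kanda studied Josephson currents between free Bose reservoirs \cite{Kanda2018}. Closest to the present work, Sekino \emph{et al.} showed that the conductance of a point contact for free magnons diverges logarithmically when the magnon gap closes, while the other Onsager coefficients stay finite \cite{Sekino2024}. They also suggested that Bose gases behave in the same way. Their calculation is of second order in the tunneling amplitude and contains no interaction in the junction.

These results do not decide what happens for an interacting dot. Its low-energy transmission is modified by inelastic processes, and the occupation of the relevant reservoir modes diverges at $T_c$, so that a truncated expansion is not controlled. The model is the bosonic single-impurity Anderson model, whose spectral function has been studied numerically at zero temperature \cite{Lee2010}.

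Here we prove that the divergence occurs for every repulsive interaction and every nonzero coupling. The main result is the bound \eqref{E:Main}, with the explicit amplitude \eqref{E:Amplitude}. Together with an upper bound, it determines the critical values of the thermopower and of the figure-of-merit, which differ qualitatively from the BMS values. The essential step is to show that no interaction can suppress the elastic transmission over a logarithmically wide range of energies.

In Sec.~\ref{S:Framework}, we introduce the model and express the transport coefficients through an exact spectral measure. In Sec.~\ref{S:Common}, we bound this measure near the band edge and derive the critical behavior for systems with a common contact. We turn to separate contacts in Sec.~\ref{S:Separate} and summarize the results and their limits in Sec.~\ref{S:Summary}. The required equilibrium estimates are proved in the appendices.

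\section{Theoretical Framework}\label{S:Framework}

\subsection{Reservoirs and Transport System}

We set $\hbar=k_B=1$ and $\beta=1/T$. The reservoirs $\alpha\in\{L,R\}$ are spinless ideal Bose gases in periodic cubes of volume $V$, with energies $\omega_k=k^2/(2M)$. The Hamiltonian is
\begin{equation}
H=H_S+\sum_{\alpha,k}\omega_k b^\dagger_{\alpha k}b_{\alpha k}+H_{SB},\qquad
H_{SB}=\sum_\alpha\left(B_\alpha^\dagger A_\alpha+A_\alpha^\dagger B_\alpha\right),\qquad
B_\alpha=\sum_k t_{\alpha k}b_{\alpha k}.
\end{equation}
We take $t_{\alpha k}=v_\alpha(\omega_k)/\sqrt V$, where $v_\alpha$ is real, smooth, and rapidly decreasing, with $v_\alpha(0)\neq0$. A momentum cutoff, removed as $V\to\infty$, keeps the number of modes finite. The tunneling rates are
\begin{equation}\label{E:Rates}
\Gamma_\alpha(\omega)=\frac{(2M)^{3/2}}{2\pi}\sqrt\omega\,v_\alpha^2(\omega)=\gamma_\alpha\sqrt\omega\,[1+O(\omega)]
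\end{equation}
for $\omega\ge0$, and zero otherwise. We write $\Gamma=\Gamma_L+\Gamma_R$ and $\bar\Gamma=\Gamma_L\Gamma_R/\Gamma$.

We consider two kinds of transport systems. The first is the \emph{Bose-Hubbard dot} of Ref.~\cite{Nietner2014}, without any truncation,
\begin{equation}\label{E:Dot}
H_S=\Omega N_S+\frac U2N_S(N_S-1),\qquad N_S=a^\dagger a,\qquad A_L=A_R=a,
\end{equation}
with $U>0$ and arbitrary real $\Omega$. The second is an arbitrary \emph{few-level system}. By this we mean a finite-dimensional system with a particle number $N_S$ such that $[H_S,N_S]=0$ and $[A_\alpha,N_S]=A_\alpha\neq0$. This includes the truncated and the hard-core dot.

The chemical potential is fixed by the density $n$ of an uncoupled reservoir. For $V\to\infty$ this gives $n=(MT/2\pi)^{3/2}{\rm Li}_{3/2}(e^{\beta\mu})+n_0$, where the condensate density $n_0=\lim T/(V|\mu|)$ is nonzero only below $T_c$. In terms of $\tau=T/T_c-1$, the standard expansion of the polylogarithm yields
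\begin{equation}\label{E:Mu}
\varepsilon\equiv-\mu\simeq\frac{9\zeta(3/2)^2}{16\pi}T_c\tau^2,\qquad \left.\frac{\partial\mu}{\partial T}\right|_n=O(\tau)\qquad(\tau\to0^+),
\end{equation}
while $\varepsilon=0$ for $T\le T_c$. With $x_k=\omega_k-\mu>0$, the reservoirs enter through the measures
\begin{equation}\label{E:Nu}
\nu_\alpha=\sum_k\frac{t_{\alpha k}^2}{x_k}\,\delta_{x_k}\;\xrightarrow{V\to\infty}\;\frac{\Gamma_\alpha(x-\varepsilon)}{2\pi x}\,dx+\frac{v_\alpha^2(0)\,n_0}{T}\,\delta_{x=0}.
\end{equation}
These Riemann sums converge with all moments. Since $1/k^2$ is locally integrable in three dimensions, the total masses stay bounded through the transition.

Throughout, $T$ lies in an arbitrary but fixed compact subset of $(0,\infty)$, and $V$ is sufficiently large. The symbols $c$ and $C$ denote positive constants that may depend on this subset and on the model parameters, but not on $T$, on $V$, or on the frequencies introduced below. We write $f\asymp g$ if $cg\le f\le Cg$.

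\subsection{Linear Response}

Let $K=H-\mu(N_S+N_L+N_R)$, and let $\av{\cdot}$ be the average in the coupled state $\rho=e^{-\beta K}/Z$. We use the Duhamel scalar product \cite{DLS1978} and the Liouvillian
\begin{equation}
(X,Y)=\int_0^\beta d\lambda\,\av{e^{\lambda K}X^\dagger e^{-\lambda K}Y},\qquad \|X\|^2=(X,X),\qquad \Li X=[X,K],
\end{equation}
so that $\dot X=-\ii\Li X$. In the eigenbasis of $K$ one reads off that $\Li$ is self-adjoint, that $\|X^\dagger\|=\|X\|$, and that
\begin{equation}\label{E:Identities}
(X,\Li Y)=\av{[Y,X^\dagger]},\qquad \av{X^\dagger Y}=(X,\varphi(\Li)Y),\qquad \varphi(y)=y\,\bar n(y),
\end{equation}
where $\bar n(y)=1/(e^{\beta y}-1)$. The function $\varphi$ is positive and decreasing, and $|\varphi(y)-T|\le|y|$. Applied to $f_{\alpha k}=\Li b_{\alpha k}=x_kb_{\alpha k}+t_{\alpha k}A_\alpha$, the first identity gives
\begin{equation}\label{E:Orthogonal}
(f_{\alpha k},f_{\alpha'q})=x_k\,\delta_{\alpha\alpha'}\delta_{kq},\qquad (A_{\alpha'},f_{\alpha k})=0,
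\end{equation}
whatever the interaction and the coupling. Moreover, the system itself remains stable at the transition (see Appendix~\ref{A:Bounds}):
\begin{equation}\label{E:Stable}
\av{N_S^2}\le C,\qquad\|A_\alpha\|\le C,\qquad\|\Li A_\alpha\|\le C.
\end{equation}

For the particle current $J_0$ and the heat current $J_1$, we define the response to a bias switched on at the rate $\eta$ by the Kubo formula
\begin{equation}\label{E:Kubo}
\sigma_{i+j}(\eta)=\Big(J_i,\frac{\eta}{\eta^2+\Li^2}J_j\Big).
\end{equation}
The dc coefficients $\sigma_0,\sigma_1,\sigma_2$ follow by taking first $V\to\infty$ and then $\eta\to0$. In the conventions of Ref.~\cite{Nietner2014}, the matter conductance, heat conductance, conventional thermopower, and Lorenz number are
\begin{equation}
\sigma=\sigma_0,\qquad\kappa=\frac1T\Big(\sigma_2-\frac{\sigma_1^2}{\sigma_0}\Big),\qquad\Sigma=-\frac{\sigma_1}{T\sigma_0},\qquad L=\frac{\kappa}{T\sigma}.
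\end{equation}
At constant density, $\sigma$ and $\kappa$ are unchanged, and the thermopower and the figure-of-merit become
\begin{equation}\label{E:Modified}
\tilde\Sigma=\Sigma-\left.\frac{\partial\mu}{\partial T}\right|_n,\qquad\widetilde{ZT}=\frac{\tilde\Sigma^2}{L}.
\end{equation}

\subsection{Spectral Representation}\label{S:Spectral}

We speak of a \emph{common contact} if $A_L=A_R=A$ and $t_{\alpha k}=c_\alpha t_k$ with $c_L^2+c_R^2=1$. We assume this here and in Sec.~\ref{S:Common}. Following Ref.~\cite{Glazman1988}, we introduce $d_k=c_Lb_{Lk}+c_Rb_{Rk}$ and $o_k=c_Rb_{Lk}-c_Lb_{Rk}$. Only $B=\sum_kt_kd_k$ couples to the system, and the modes $o_k$ are free. As in Ref.~\cite{Meir1992}, we use the weighted currents
\begin{equation}\label{E:Currents}
J_j=-\frac{d}{dt}\sum_kx_k^j\left(c_R^2b_{Lk}^\dagger b_{Lk}-c_L^2b_{Rk}^\dagger b_{Rk}\right)=\ii c_Lc_R\sum_kx_k^jt_k\left(o_k^\dagger A-A^\dagger o_k\right),
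\end{equation}
which in a steady state equal the currents leaving the left reservoir. In particular, $J_0=-\dot N_L-c_L^2\dot N_S$. The Kubo form of $\dot N_S$ is at most $\eta\|N_S\|^2\to0$, so $J_0$ and $-\dot N_L$ define the same conductance.

Let $m$ be the spectral measure of $A$, that is, $(A,g(\Li)A)=\int g(y)\,dm(y)$. It is positive, and its total mass is the static susceptibility $\chi=\|A\|^2$. The Green's function of the contact orbital is
\begin{equation}
G(z)=\int\frac{y\,dm(y)}{z-y}.
\end{equation}
By Eq.~\eqref{E:Stable}, $m$ has bounded mass and second moment. Hence there are sequences $V\to\infty$ along which $m$ converges weakly and $\av{N_S}$ converges. Our results hold for every such sequence.

Because the modes $o_k$ are free, Eq.~\eqref{E:Identities} gives for $X=o_k^\dagger A$
\begin{equation}
\av{X^\dagger g(\Li)X}=[1+\bar n(x_k)]\int g(y-x_k)\,\varphi(y)\,dm(y).
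\end{equation}
In the Duhamel product, $X$ therefore carries the weight $F(x_k,y)\,dm(y)/x_k$ at the frequency $y-x_k$, where
\begin{equation}
F(x,y)=\frac{\varphi(-x)\varphi(y)}{\varphi(y-x)},\qquad 0<F(x,y)\le T+x,\qquad F(y,y)=Tu^2(y),\qquad u(y)=\frac{\beta y/2}{\sinh(\beta y/2)}.
\end{equation}
The individual terms in Eq.~\eqref{E:Currents} change the conserved occupations of the modes $o_k$ differently, so there are no cross terms. With $\nu=\nu_L+\nu_R$ we obtain
\begin{equation}\label{E:FiniteRate}
\sigma_j(\eta)=2c_L^2c_R^2\int d\nu(x)\int dm(y)\,x^jF(x,y)\,\frac{\eta}{\eta^2+(x-y)^2}.
\end{equation}
This identity passes to the limit $V\to\infty$. If $\varepsilon>0$ or $j\ge1$, then $x^jF\,d\nu$ has a density that is continuous in $x$ and bounded uniformly in $x$ and $y$. Dominated convergence then yields
\begin{equation}\label{E:MW}
\sigma_j=\int_{y>\varepsilon}y^j\,W(y)\,dm(y),\qquad W(y)=\frac{T\,\bar\Gamma(y-\varepsilon)\,u^2(y)}{y}.
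\end{equation}
For $\varepsilon=j=0$, Fatou's lemma shows that the right-hand side is a lower bound on $\liminf_{\eta\to0}\sigma_0(\eta)$, which is all we need.

Equation \eqref{E:MW} is the bosonic Meir-Wingreen formula \cite{Meir1992}. If $m$ is replaced by the measure of the isolated truncated dot, and $\bar\Gamma$ by a constant, it reproduces the BMS coefficients of Ref.~\cite{Nietner2014}. That measure has no weight near $y=0$, which is exactly where $W$ becomes singular at $T_c$.

\section{Systems with a Common Contact}\label{S:Common}

\subsection{Elastic Transmission}

We first show that the reservoirs force spectral weight onto the system. For ${\rm Im}\,z>0$, let $X=(z-\Li)^{-1}A$ and $f_k=\Li d_k=x_kd_k+t_kA$. Then $(A,\Li X)=G(z)$. Furthermore, $(f_k,\Li X)=(f_k,zX-A)=z(f_k,X)$ by Eq.~\eqref{E:Orthogonal}. It follows that
\begin{equation}
x_k(f_k,X)=(x_kd_k,\Li X)=(f_k-t_kA,\Li X)=z(f_k,X)-t_kG(z),
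\end{equation}
so that $(f_k,X)=t_kG(z)/(z-x_k)$. The operators $f_k/\sqrt{x_k}$ are orthonormal, and Bessel's inequality for $X$ reads
\begin{equation}\label{E:Elastic}
\int\frac{dm(y)}{|z-y|^2}\ge|G(z)|^2\int\frac{d\nu(x)}{|z-x|^2}.
\end{equation}
This bound also passes to the limit $V\to\infty$. It is a finite-temperature bosonic form of the known statement that the total scattering off an impurity is at least the elastic part \cite{Zarand2004}.

\subsection{Spectral Weight near the Band Edge}

Equation \eqref{E:Elastic} is of no use where $G$ is small, and we have no pointwise control of $G$ in the interacting system. We can, however, control its average over $\ln y$ in terms of
\begin{equation}
\chi_\delta=m(\{y:|y|\ge\delta\}),
\end{equation}
the part of the susceptibility carried by frequencies of magnitude at least $\delta$.

Choose $0<\delta_0<\delta$ with $\delta_0\ge2\varepsilon$ and with $\delta$ below a fixed small constant. We set $\ell=\ln(\delta/\delta_0)$ and $I=[\delta_0,2\delta]$, and we define
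\begin{equation}
w(x)=\frac1x\int_0^1dr\;\mathbf 1\!\left(2^r\delta_0<x<2^r\delta\right).
\end{equation}
This function is Lipschitz continuous and supported in $I$, with $0\le xw\le1$ and $\int w\,dx=\ell$.

Let $m_\xi(x)$ and $\nu_\xi(x)$ be the convolutions of $m$ and $\nu$ with a normalized Lorentzian of width $\xi$. Equation \eqref{E:Elastic} states that $m_\xi(x)\ge|G(x+\ii\xi)|^2\nu_\xi(x)$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{E:CS}
\int_IW\,m_\xi\,dx\;\ge\;\left|\int w(x)\,G(x+\ii\xi)\,dx\right|^2\left(\int_I\frac{w^2\,dx}{W\nu_\xi}\right)^{-1}.
\end{equation}
We now let $\xi\to0$. Since $I$ is closed, the upper limit of the left-hand side is at most $\int_IW\,dm$.

In the last factor, $\nu_\xi$ converges uniformly on $I$ to the density $\nu'$ in Eq.~\eqref{E:Nu}. By Eq.~\eqref{E:Rates},
\begin{equation}\label{E:Denominator}
\int_I\frac{w^2\,dx}{W\nu'}\le\frac{2\pi}{T\gamma_L\gamma_R}\int_I(xw)^2\,\frac{1+Cx}{x-\varepsilon}\,dx\le\frac{2\pi}{T\gamma_L\gamma_R}\,(\ell+C),
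\end{equation}
where we used $1/(x-\varepsilon)\le1/x+2\varepsilon/x^2$ for $x\ge2\varepsilon$.

For the remaining factor, the regularity of $w$ implies that $y\int w(x)\,dx/(y-x-\ii\xi)$ is bounded uniformly in $y$ and $\xi$. Therefore $-{\rm Re}\int wG\,dx$ converges to $\int R\,dm$, with the principal value
\begin{equation}
R(y)=y\;{\rm P}\!\!\int\frac{w(x)\,dx}{y-x}=\Phi\Big(\frac y{\delta_0}\Big)-\Phi\Big(\frac y\delta\Big),\qquad\Phi(s)=\int_0^1dr\,\ln\left|1-2^{-r}s\right|.
\end{equation}
The function $\Phi$ is continuous and differs from $\max(\ln|s|,0)$ by at most an absolute constant. Hence $R\ge-C$ everywhere and $R\ge\ell-C$ for $|y|\ge\delta$. Since $m$ is positive and has bounded mass,
\begin{equation}\label{E:Numerator}
\int R\,dm\ge\ell\,\chi_\delta-C.
\end{equation}
Inserting Eqs.~\eqref{E:Denominator} and \eqref{E:Numerator} into Eq.~\eqref{E:CS}, we arrive at
\begin{equation}\label{E:Window}
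\int_{[\delta_0,2\delta]}W\,dm\;\ge\;\frac{T\gamma_L\gamma_R}{2\pi}\,\chi_\delta^2\,\ln\frac{\delta}{\delta_0}-C.
\end{equation}
(If the right-hand side of Eq.~\eqref{E:Numerator} is negative, Eq.~\eqref{E:Window} holds trivially for large enough $C$.)

It remains to exclude that the whole susceptibility moves to zero frequency at the transition. In Appendix~\ref{A:Weight}, we prove for the dot and for every few-level system that
\begin{equation}\label{E:Weight}
\chi_\delta\ge c\qquad\text{for all sufficiently small }\delta,
\end{equation}
uniformly in $T$.

\subsection{Transport Coefficients}

\subsubsection{Matter Conductance}

For $T>T_c$, we fix $\delta$ and set $\delta_0=2\varepsilon$ in Eq.~\eqref{E:Window}. In the opposite direction, $\bar\Gamma(\omega)\le C\sqrt\omega$ gives $W\le C/\sqrt\varepsilon$ and thus $\sigma\le C\chi/\sqrt\varepsilon$, a sum-rule bound in the spirit of Ref.~\cite{Taylor2015}. For $T\le T_c$, we may send $\delta_0\to0$. With Eq.~\eqref{E:Mu}, this proves our main result. \emph{For the Bose-Hubbard dot and for every few-level system with a common contact, at any nonzero coupling,}
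\begin{equation}\label{E:Main}
c\,\ln\frac1\tau\le\sigma\le\frac C\tau\quad\text{for small }\tau>0,\qquad\qquad\sigma=\infty\quad\text{for }T\le T_c.
\end{equation}

For the dot we can specify the amplitude. We define
\begin{equation}
E_c=\Omega-\Lambda+2U\limsup_{\tau\to0^+}\av{N_S},\qquad\Lambda=\int_0^\infty\frac{\Gamma(\omega)}{2\pi\omega}\,d\omega.
\end{equation}
This is the dot level including the shift due to the reservoirs and the Hartree-Fock shift, the latter evaluated with the exact occupation. Appendix~\ref{A:Weight} shows that $E_c>0$ and $\lim_{\delta\to0}\liminf_{\tau\to0^+}\chi_\delta\ge1/E_c$. Since $\ln(1/\varepsilon)\simeq2\ln(1/\tau)$, Eq.~\eqref{E:Window} yields
\begin{equation}\label{E:Amplitude}
\liminf_{\tau\to0^+}\frac{\sigma}{\ln(1/\tau)}\;\ge\;\frac{T_c\,\gamma_L\gamma_R}{\pi E_c^2}.
\end{equation}
Thus, at a given occupation, correlations cannot push the divergence below its Hartree-Fock value.

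The bound \eqref{E:Amplitude} is attained by the stable noninteracting dot, $U=0$ and $\Omega>\Lambda$. In that case
\begin{equation}
\frac1{G(z)}=z+\mu-\Omega-\int\frac{d\omega}{2\pi}\frac{\Gamma(\omega)}{z+\mu-\omega},\qquad
\sigma=\frac T{2\pi}\int_\varepsilon^\infty\Gamma_L\Gamma_R\,|G(y+\ii0)|^2\,\frac{u^2(y)}{y^2}\,dy,
\end{equation}
with the rates taken at $\omega=y-\varepsilon$. The transmission $\Gamma_L\Gamma_R|G|^2$ depends only on $\omega$, is at most one, and behaves as $\gamma_L\gamma_R\,\omega/(\Omega-\Lambda)^2$ for $\omega\to0$. This gives equality in Eq.~\eqref{E:Amplitude}.

Below $T_c$, the divergence in $\eta$ is stronger than logarithmic. Setting $z=\ii\xi$ in Eq.~\eqref{E:Elastic}, multiplying by $\xi^2$, and letting $\xi\to0$, we find $m(\{0\})\ge\chi_\delta^2\,\nu(\{0\})$. Equation \eqref{E:FiniteRate} then gives a Drude weight
\begin{equation}
\lim_{\eta\to0}\eta\,\sigma_0(\eta)=2c_L^2c_R^2\,T\,\nu(\{0\})\,m(\{0\})\ge\frac2T\left[v_L(0)v_R(0)\,n_0\,\chi_\delta\right]^2>0,
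\end{equation}
which reflects the Josephson current between the two condensates.

The lower bounds on $\sigma$ do not require proportional couplings. If $A_L=A_R$ but $c_L$ and $c_R$ depend on $k$, we rotate each pair of modes separately. Then $-\dot N_L$ is the sum of a term of the form \eqref{E:Currents} and a term without any $o_k$. The two contribute additively to Eq.~\eqref{E:Kubo}, and the second contribution is nonnegative. Hence Eq.~\eqref{E:MW} remains a lower bound for $j=0$.

\subsubsection{Heat Conductance}

The functions $yW(y)$ and $y^2W(y)$ are bounded uniformly in $\varepsilon$, so $\sigma_1,\sigma_2\le C$. For a lower bound, we fix $\delta_0$ so small that the right-hand side of Eq.~\eqref{E:Window} exceeds one. Then $\sigma_j\ge\delta_0^j$ whenever $\varepsilon\le\delta_0/2$. Together with $\sigma\to\infty$, this shows for small $\tau>0$ and for $T\le T_c$ that
\begin{equation}\label{E:Heat}
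\sigma_1\asymp1,\qquad\sigma_2\asymp1,\qquad\kappa\asymp1,\qquad L\asymp\frac1\sigma.
\end{equation}
The heat conductance neither diverges nor vanishes, because the atoms responsible for the divergence carry almost no heat. The Lorenz number tends to zero at $T_c$ and is zero in the condensed phase.

\subsubsection{Thermopower}

Equation \eqref{E:Heat} implies $-\Sigma\asymp1/\sigma$. Combining this with Eqs.~\eqref{E:Mu}, \eqref{E:Modified}, and \eqref{E:Main}, we obtain
\begin{equation}
|\tilde\Sigma|\le\frac{C}{\ln(1/\tau)}\quad\text{for small }\tau>0,\qquad\qquad\tilde\Sigma=0\quad\text{for }T\le T_c.
\end{equation}
In contrast, the BMS thermopower of the dot is negative at $T_c$, is independent of the overall coupling strength, and grows in magnitude below $T_c$ \cite{Nietner2014}. The BMS value at $T_c$ is therefore not approached by the exact one, however weak the coupling.

\subsubsection{Figure-of-merit}

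By Eq.~\eqref{E:Heat}, $\widetilde{ZT}\asymp\sigma\tilde\Sigma^2\le C(1/\sigma+\sigma\tau^2)$ for small $\tau>0$. Both sides of Eq.~\eqref{E:Main} are needed here, and they give
\begin{equation}\label{E:ZTBox}
\widetilde{ZT}\le\frac{C}{\ln(1/\tau)}\to0\qquad\text{(box reservoirs)}.
\end{equation}
For $T\le T_c$ one has $\widetilde{ZT}=\sigma_1^2/(T\sigma\kappa)=0$.

This conclusion depends on the confinement. For $T>T_c$, our derivation uses the reservoirs only through the limit \eqref{E:Nu}. The same limit is obtained for harmonic traps that are contacted at their centers, when the trap frequency tends to zero at fixed $T_c$. Thus $\sigma\ge c\ln(1/\varepsilon)$ and Eq.~\eqref{E:Heat} remain valid. The chemical potential, however, is now fixed by $T^3\,{\rm Li}_3(e^{\beta\mu})={\rm const}$, so that $\partial\mu/\partial T\to-3\zeta(3)/\zeta(2)$ and $\varepsilon\asymp\tau$. Consequently,
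\begin{equation}
\tilde\Sigma\to\frac{3\zeta(3)}{\zeta(2)},\qquad\widetilde{ZT}\asymp\sigma\ge c\ln\frac1\tau\qquad\text{(harmonic traps, }\tau\to0^+).
\end{equation}
In both geometries, the critical thermopower is independent of the system and of the coupling.

\section{Systems with Separate Contacts}\label{S:Separate}

We now consider an arbitrary few-level system with operators $A_L$ and $A_R$, such as a serial double dot, and set $J_0=-\dot N_L=\ii\Li N_L$. In general no reservoir mode decouples, so Eq.~\eqref{E:MW} is not available. The relevant quantity is the static susceptibility $\chi_{LR}=(A_L,A_R)$. Up to the factor $v_L(0)v_R(0)$, it is the Josephson coupling that the system mediates between two weak condensates. We show that \emph{if $|\chi_{LR}|$ is bounded away from zero, there is an $\eta_0>0$ such that}
\begin{equation}\label{E:General}
\liminf_{V\to\infty}\sigma_0(\eta)\ge c\,\ln\frac1\eta\qquad\text{for }0<\eta\le\eta_0\text{ and }\varepsilon\le\eta.
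\end{equation}
Energies are measured here in units of $T_c$. In particular, the dc conductance is infinite at and below $T_c$.

We test the current against a slowly varying bilinear operator, an idea used for diffusion constants in Ref.~\cite{Prosen2014}. If $[N_L,X]=X$, Eq.~\eqref{E:Identities} gives $|(J_0,X)|=|\av X|$. The Cauchy-Schwarz inequality then implies
\begin{equation}\label{E:Variational}
\sigma_0(\eta)\ge\frac{\eta\,|\av X|^2}{\eta^2\|X\|^2+\|\Li X\|^2}.
\end{equation}
Let $S_j$ be the set of modes with $j\eta\le\omega_k<(j+1)\eta$, for $1\le j\le\eta^{-1/3}$. We choose
\begin{equation}
X=\sum_jB_{Lj}^\dagger B_{Rj},\qquad B_{\alpha j}=\sum_{k\in S_j}t_{\alpha k}b_{\alpha k}.
\end{equation}
For $\varepsilon\le\eta$ and large $V$, we have $x_k\asymp j\eta$ on $S_j$, and Eq.~\eqref{E:Rates} gives
\begin{equation}
g_{\alpha j}=\sum_{k\in S_j}t_{\alpha k}^2\asymp\eta^{3/2}j^{1/2},\qquad\nu_{\alpha j}=\sum_{k\in S_j}\frac{t_{\alpha k}^2}{x_k}\asymp\Big(\frac\eta j\Big)^{1/2},\qquad\sum_j\nu_{Lj}\nu_{Rj}\asymp\eta\ln\frac1\eta.
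\end{equation}

To estimate the numerator, we write $B_{\alpha j}=\sum_{k\in S_j}t_{\alpha k}f_{\alpha k}/x_k-\nu_{\alpha j}A_\alpha$. Equation \eqref{E:Orthogonal} yields
\begin{equation}
(B_{Lj},B_{Rj})=\nu_{Lj}\nu_{Rj}\chi_{LR},\qquad\|B_{Lj}\|^2\le C\nu_{Lj},\qquad\|\Li B_{Rj}\|^2\le C(j\eta)^2\nu_{Rj}.
\end{equation}
By Eq.~\eqref{E:Identities}, $\av{B_{Lj}^\dagger B_{Rj}}$ differs from $T(B_{Lj},B_{Rj})$ by at most $\|B_{Lj}\|\,\|\Li B_{Rj}\|\le C\eta^{3/2}j^{1/2}$. These errors sum to at most $C\eta$. Hence $|\av X|\ge c\,\eta\ln(1/\eta)$ for small $\eta$.

For the denominator, we use
\begin{equation}
\Li X=\sum_j\sum_{k,q\in S_j}(\omega_q-\omega_k)\,t_{Lk}t_{Rq}\,b_{Lk}^\dagger b_{Rq}+\sum_j\left(g_{Rj}B_{Lj}^\dagger A_R-g_{Lj}A_L^\dagger B_{Rj}\right)
\end{equation}
and $|\omega_q-\omega_k|\le\eta$. The estimates \eqref{E:Bilinear} of Appendix~\ref{A:Bounds} give
\begin{equation}
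\|X\|^2\le C\eta\ln\frac1\eta,\qquad\|\Li X\|^2\le C\eta^3\ln\frac1\eta+C\sum_j\eta^{7/2}j^{1/2}\le C\eta^3\ln\frac1\eta.
\end{equation}
Inserting these bounds into Eq.~\eqref{E:Variational} proves Eq.~\eqref{E:General}.

The hypothesis is easy to check at small but finite coupling, because $\chi_{LR}$ approaches its value in the isolated system uniformly in $T$ and $V$ (see Appendix~\ref{A:Bounds}). As an example, take a symmetric serial double dot that holds at most one boson. If $y_\pm$ are its two transition energies measured from $\mu$ and $p_0$ is the probability of the empty state, the isolated value is
\begin{equation}
\chi_{LR}=\frac{p_0}2\left(\frac{1-e^{-\beta y_+}}{y_+}-\frac{1-e^{-\beta y_-}}{y_-}\right).
\end{equation}
It is nonzero for any nonzero hopping between the dots, since $(1-e^{-\beta y})/y$ is strictly decreasing.

\section{Summary}\label{S:Summary}

We derived nonperturbative bounds on the Kubo coefficients of an interacting system between two ideal Bose gases at constant density. For a common contact, the matter conductance diverges at least logarithmically at the onset of condensation, for every nonzero coupling. The heat conductance stays finite, and the Lorenz number vanishes. The thermopower and the figure-of-merit vanish for box reservoirs. For harmonic traps, the thermopower takes a universal value and the figure-of-merit diverges. The divergence known for a weakly coupled noninteracting junction \cite{Sekino2024} is thus a general feature, and it replaces the finite critical values of the BMS description \cite{Nietner2014}. For separate contacts, we related the divergence to the static Josephson coupling.

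Two questions remain open. We have not proved a matching logarithmic upper bound in the interacting case, where Eq.~\eqref{E:Main} still allows growth up to $1/\tau$. For separate contacts above $T_c$, our bound covers switching rates $\eta\ge|\mu|$ but not the strict dc limit.

The amplitude in Eq.~\eqref{E:Amplitude} is of second order in the tunneling rates, whereas the sequential conductance is of first order. Strongly coupled dots are therefore the natural place to look for the effect. In an experiment, we expect the finite size of the clouds and the interactions within them to round off the divergence.

\appendix

\section{Uniform Equilibrium Bounds}\label{A:Bounds}

Let $h={\rm diag}(x_k)$ act on the modes of both reservoirs. For a Hermitian matrix $P$ on these modes, let $\hat P$ be its second quantization, and define the seminorm
\begin{equation}
s(P)=|P|_*+\beta\,|\Tr\bar n(h)P|,\qquad|P|_*^2=\Tr(Ph^{-1}Ph^{-1}).
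\end{equation}
Let $Z_B(P)=\Tr e^{-\beta(\hat h-\hat P)}$ and $Z_B=Z_B(0)$. If $s(P)\le1/2$, then $h_r=h-rP\ge h/2$ for $0\le r\le1$. The inequality $-\bar n'(x)\le T/x^2$ implies $[\bar n(x)-\bar n(y)]/(y-x)\le T/(xy)$ for $x,y>0$. Evaluating the second derivative in the eigenbasis of $h_r$, we find
\begin{equation}
\partial_r^2\ln Z_B(rP)\le\Tr(Ph_r^{-1}Ph_r^{-1})\le4|P|_*^2.
\end{equation}
The first derivative at $r=0$ is $\beta\Tr\bar n(h)P$, so Taylor's formula gives
\begin{equation}\label{E:ZB}
Z_B(P)\le e\,Z_B\qquad\text{for }s(P)\le1/2.
\end{equation}
We need two types of matrices. If $D=\sum g_{\alpha k}b_{\alpha k}$, then $D^\dagger D=\hat P$ with $s(P)\le2\sum|g_{\alpha k}|^2/x_k$, because $\bar n(x)\le T/x$. If $P$ only connects $L$ with $R$, then $s(P)=|P|_*$.

We call a Hermitian operator $Y$ \emph{dominated} if $\pm Y\le Q+\hat P_\pm$ with $s(P_\pm)\le C$. Here $Q=C$ for a few-level system and $Q=C(1+N_S^2)$ for the dot. We claim that every dominated operator satisfies
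\begin{equation}\label{E:Dominated}
|\av Y|\le C,\qquad\|Y\|\le C.
\end{equation}
To see this, we use $H_{SB}\ge-\sum_\alpha(\vartheta B_\alpha^\dagger B_\alpha+A_\alpha^\dagger A_\alpha/\vartheta)$. The masses of $\nu_\alpha$ are bounded, so we can fix small constants $\vartheta$ and $\lambda_0$ such that, for real $|\lambda|\le\lambda_0$,
\begin{equation}
K+\lambda Y\ge\Big[H_S-\mu N_S-\frac1\vartheta\sum_\alpha A_\alpha^\dagger A_\alpha-\lambda_0Q\Big]+\hat h-\hat P,\qquad s(P)\le\frac12.
\end{equation}
The operator in brackets has a bounded partition function. For the dot this uses $U>0$ and the smallness of $\lambda_0$. By Eq.~\eqref{E:ZB}, $Z(\lambda)=\Tr e^{-\beta(K+\lambda Y)}\le CZ_B$.

Conversely, $H_{SB}$ has zero mean in the uncoupled Gibbs state $\rho_0$, whose partition function we call $Z_0$. The Peierls-Bogoliubov inequality therefore gives
\begin{equation}\label{E:Z}
cZ_B\le Z_0\le Z\le CZ_B.
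\end{equation}
For complex $\lambda$, the Trotter formula and H\"older's inequality give $|Z(\lambda)|\le Z({\rm Re}\,\lambda)$. Since $Z'(0)=-\beta Z\av Y$ and $Z''(0)=\beta Z\|Y\|^2$, Cauchy's estimates prove Eq.~\eqref{E:Dominated}. To work only with matrices, one may first restrict all operators to a bounded total particle number. This preserves the upper bound on $Z(\lambda)$, and the restriction can be removed at the end because $K$ conserves the particle number.

The operator $N_S^2$ and the Hermitian and anti-Hermitian parts of $A_\alpha$ are dominated. For the dot, Eq.~\eqref{E:Identities} also gives
\begin{equation}\label{E:SecondMoment}
\|\Li a\|^2=\av{[a,(\Li a)^\dagger]}=\Omega-\mu+2U\av{N_S},
\end{equation}
which completes the proof of Eq.~\eqref{E:Stable} in this case.

For a few-level system, let $O$ denote any bounded system operator. Applying Eq.~\eqref{E:Dominated} to Hermitian and anti-Hermitian parts, using $\pm(X_1^\dagger X_2+X_2^\dagger X_1)\le X_1^\dagger X_1+X_2^\dagger X_2$, and rescaling, we obtain
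\begin{equation}\label{E:Bilinear}
\Big\|\sum_{k,q}P_{kq}b_{Lk}^\dagger b_{Rq}\Big\|^2\le C\sum_{k,q}\frac{|P_{kq}|^2}{x_kx_q},\qquad\Big\|O\sum_kg_kb_{\alpha k}\Big\|^2\le C\sum_k\frac{|g_k|^2}{x_k}.
\end{equation}
Since $\Li A_\alpha$ is a sum of terms $O$, $OB_{\alpha'}$, and $OB_{\alpha'}^\dagger$, Eq.~\eqref{E:Stable} follows. For a common contact, $\Li^2A$ contains in addition terms $OBB$, $OB^\dagger B$, and $O\sum_kx_kt_kd_k$. Their parts are dominated by the same inequality, so that
\begin{equation}\label{E:Fourth}
\int y^4\,dm(y)=\|\Li^2A\|^2\le C.
\end{equation}

Finally, let us replace $H_{SB}$ by $gH_{SB}$ in a few-level system, and let $Y$ be a Hermitian system operator. The argument above bounds $|Z(g,\lambda)|/Z_B$ for complex $|g|,|\lambda|\le1$. By Cauchy's estimates, $Z/Z_B$ and $\partial_\lambda^2Z/Z_B$ at $\lambda=0$ differ from their values at $g=0$ by $O(g)$. By polarization, $\chi_{LR}$ therefore differs from its isolated value by $O(g)$, uniformly in $T$ and $V$.

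\section{Spectral Weight at Finite Frequency}\label{A:Weight}

We prove Eq.~\eqref{E:Weight} at finite $V$. Lower bounds on $\chi_\delta$ survive the weak limit because $\{|y|\ge\delta\}$ is closed.

For the Bose-Hubbard dot, let $0<\omega_0\le1$ and $Y=a-\sum_{x_k\ge\omega_0}t_kd_k/x_k$. Equation \eqref{E:Identities} gives $(a,\Li Y)=1$ and $(f_k,\Li a)=t_k$. With Eqs.~\eqref{E:Orthogonal} and \eqref{E:SecondMoment}, we find
\begin{equation}
\|\Li Y\|^2=\Omega-\mu+2U\av{N_S}-\nu([\omega_0,\infty)).
\end{equation}
Substituting $d_k=(f_k-t_ka)/x_k$ shows that $\|Y\|\le C/\omega_0$. We now split $a$ into its spectral components with $|\Li|\ge\delta$ and $|\Li|<\delta$. This gives $1=(a,\Li Y)\le\sqrt{\chi_\delta}\,\|\Li Y\|+\delta\sqrt\chi\,\|Y\|$. For $\omega_0=\sqrt\delta$ and small $\delta$, we conclude that
\begin{equation}
\chi_\delta\left[\Omega-\mu+2U\av{N_S}-\nu([\sqrt\delta,\infty))\right]\ge\left(1-C\sqrt\delta\right)^2.
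\end{equation}
The bracket is bounded above, which proves Eq.~\eqref{E:Weight}. If we take $V\to\infty$, then $\tau\to0^+$, and then $\delta\to0$, the last term in the bracket tends to $\Lambda$. Since $\chi_\delta\le C$, this proves $E_c>0$ and $\lim_{\delta\to0}\liminf_{\tau\to0^+}\chi_\delta\ge1/E_c$.

For a few-level system the sum rule $\av{[A,A^\dagger]}$ might vanish, so we argue differently. We consider the positive operator $\mathcal Q=(\Li A)^\dagger\Li A$, where
\begin{equation}
\Li A=[A,H_S-\mu N_S]+[A,A^\dagger]B.
\end{equation}
Since $A$ is nilpotent and nonzero, $[A,A^\dagger]\neq0$. In the uncoupled state we thus have $\av{\mathcal Q}_0\ge\av{[A,A^\dagger]^2}_0\av{B^\dagger B}_0\ge c$, and Wick's theorem gives $\av{\mathcal Q^2}_0\le C$. Let $\Pi$ project onto $\mathcal Q\ge\av{\mathcal Q}_0/2$. The Paley-Zygmund inequality yields
\begin{equation}
\av\Pi_0\ge\frac{\av{\mathcal Q}_0^2}{4\av{\mathcal Q^2}_0}\ge c.
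\end{equation}
The relative entropy $\Tr\rho_0(\ln\rho_0-\ln\rho)=\ln(Z/Z_0)$ is bounded by Eq.~\eqref{E:Z}. It cannot increase under the measurement of $\Pi$, so that $\av\Pi_0\ln(1/\av\Pi)\le C+\ln2$. Hence $\av\Pi\ge c$, and $\av{\mathcal Q}\ge c$ holds in the coupled state as well.

On the other hand, Eq.~\eqref{E:Identities}, the bound $\varphi(y)\le T+|y|$, and H\"older's inequality with Eq.~\eqref{E:Fourth} give
\begin{equation}
c\le\av{\mathcal Q}=\int y^2\varphi(y)\,dm(y)\le C\delta^2+C\chi_\delta^{1/4}.
\end{equation}
For small $\delta$, this is Eq.~\eqref{E:Weight}.

\begin{thebibliography}{99}
\bibitem{Brantut2013} J.-P. Brantut, C. Grenier, J. Meineke, D. Stadler, S. Krinner, C. Kollath, T. Esslinger, and A. Georges, Science \textbf{342}, 713 (2013).
\bibitem{Krinner2017} S. Krinner, T. Esslinger, and J.-P. Brantut, J. Phys.: Condens. Matter \textbf{29}, 343003 (2017).
\bibitem{Nietner2014} C. Nietner, G. Schaller, and T. Brandes, Phys. Rev. A \textbf{89}, 013605 (2014), arXiv:1309.3488.
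\bibitem{Papoular2016} D. J. Papoular, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{94}, 023622 (2016), arXiv:1510.02618.
\bibitem{Uchino2020} S. Uchino and J.-P. Brantut, Phys. Rev. Research \textbf{2}, 023284 (2020).
\bibitem{Kanda2018} T. Kanda, arXiv:1801.09187 (2018).
\bibitem{Sekino2024} Y. Sekino, Y. Ominato, H. Tajima, S. Uchino, and M. Matsuo, Phys. Rev. Lett. \textbf{133}, 163402 (2024), arXiv:2312.04280.
\bibitem{Lee2010} H.-J. Lee, K. Byczuk, and R. Bulla, Phys. Rev. B \textbf{82}, 054516 (2010), arXiv:1004.3350.
\bibitem{DLS1978} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978).
\bibitem{Glazman1988} L. I. Glazman and M. E. Raikh, JETP Lett. \textbf{47}, 452 (1988).
\bibitem{Meir1992} Y. Meir and N. S. Wingreen, Phys. Rev. Lett. \textbf{68}, 2512 (1992).
\bibitem{Zarand2004} G. Zar\'and, L. Borda, J. von Delft, and N. Andrei, Phys. Rev. Lett. \textbf{93}, 107204 (2004).
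\bibitem{Taylor2015} E. Taylor and D. Segal, Phys. Rev. Lett. \textbf{114}, 220401 (2015), arXiv:1502.03095.
\bibitem{Prosen2014} T. Prosen, Phys. Rev. E \textbf{89}, 012142 (2014).
\end{thebibliography}

\end{document}
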